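# A many-body bound on the surface tension of the superfluid/normal interface in population imbalanced Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a variational upper bound on the surface tension between a superfluid and a fully polarized normal Fermi gas. The bound holds for the many-body zero-range Hamiltonian at any scattering length and temperature, and it involves only bulk densities and pair distribution functions. With input taken from published Monte Carlo studies of the unitary ground state, it gives a dimensionless surface tension $\eta\le2.73$. This lies below the values $\eta\approx3$ and $\eta=4.8$ fitted to the Rice experiments, so correlations missing from mean-field theory cannot account for those fits. We do not expect the bound to be tight, and its margin below the smaller fit is narrow.

## I. Introduction

How large can the surface tension of a fermionic superfluid be? In the Rice experiments on polarized $^6$Li, a paired core was surrounded by a fully polarized gas, and its shape departed strongly from that of the trap [1]. Models with an elastic boundary reproduce this shape [2–4]. Haque and Stoof [3] obtained a dimensionless surface tension $\eta=4.8\pm1.2$, and Baur, Basu, De Silva and Mueller [4] obtained $\eta\approx3$.

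Reference [4] also solved the Bogoliubov-de Gennes equations for the boundary and found $\eta\approx0.17$. Its authors concluded that some other mechanism must be at work. Calculations based on the $\epsilon$ expansion [5] and on a Landau-Ginzburg functional fitted to Monte Carlo data [6] also give small tensions. Parish and Huse proposed that evaporation drives the cloud out of equilibrium [7], and later experiments support this [8].

None of these calculations has a controlled error at unitarity. Each subtracts approximate bulk energies from an approximate total energy, and the sign of the error in the difference is unknown. To our knowledge, no bound on $\eta$ has been derived for the many-body Hamiltonian.

Here we derive one. In section II we build a trial state whose two sides are the *exact* bulk phases, so that the volume terms cancel identically. The result, Eq. (3), makes no mean-field or gradient approximation. In section III we evaluate it at unitarity and compare it with the fits. That evaluation relies on Monte Carlo results for the bulk gas, which are numerical input rather than proved inequalities.

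### A. Background

Following Refs. [2,4], we write the surface tension as

$$\sigma=\eta\,\frac{\hbar^2}{2m}\,n_s^{4/3},\tag{1}$$

where $n_s$ is the total density of the superfluid. The fits of Refs. [3,4] take the normal side to contain only $\uparrow$ atoms, as was observed at Rice. We bound the tension of that boundary.

Far enough on the BEC side of resonance, this is also the equilibrium boundary [9]. At unitarity the equilibrium normal phase is partially polarized [9,10], and our bound does not cover its interface.

Our construction draws on three known ideas:

- The IMS localization formula gives the kinetic energy cost of a smooth partition [11].
- A many-body state can be localized by rotating it into a second copy of Fock space [12].
- Dyson's trial function for the hard-sphere gas correlates each particle with a nearest neighbor [13].

Variational bounds on the cost of partitioning a quantum system have also been given in terms of the interaction across the cut [14].

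Ordinary localization fails for contact interactions. It separates pairs whose wavefunction diverges as $1/r$, and this costs infinite energy. The new step here is to let each $\downarrow$ atom control the rotation of the $\uparrow$ atoms around it, and then to bound the resulting many-body cost by pair distributions.

## II. Bound on the surface tension

We set $\hbar^2/2m=k_B=1$.

### A. Order of magnitude

We begin with a heuristic estimate. Take one copy of space filled with superfluid and another filled with polarized gas. Exchange their contents gradually across a layer of width $W$. Each copy then contains an interface.

The gradual exchange costs a kinetic energy of order $n_s/W$ per unit area. Inside the layer, atoms closer than some distance $\ell$ must be transferred together. The density of such pairs is of order $C\ell$, where $C$ is Tan's contact density [15]. Each costs an energy of order $\ell^{-2}$, which adds $CW/\ell$ per unit area.

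Optimizing $W$ gives $\sigma\lesssim(n_sC/\ell)^{1/2}$. At unitarity, with $\ell\sim1/k_F$, this is of order $n_s^{4/3}$. The rest of this section turns the estimate into an inequality.

### B. Model and statement of the bound

We use the standard variational form of the zero-range model [15,16]. Let $r_{ij}$ be the distance between the $\uparrow$ atom $i$ and the $\downarrow$ atom $j$. As $r_{ij}\to0$, an admissible wavefunction consists of a term proportional to $1/r_{ij}$ and a remainder with square-integrable gradient. Its energy is

$$E[\Psi]=\lim_{\epsilon\to0}\left[\int_{r_{ij}>\epsilon}|\nabla\Psi|^2-2\left(\frac1\epsilon+\frac1a\right)\sum_{ij}\oint_{r_{ij}=\epsilon}|\Psi|^2\right].\tag{2}$$

Here $a$ is the scattering length, and $\nabla$ acts on all coordinates. Stationary points obey the free Schrödinger equation and the Bethe-Peierls condition $\Psi\propto1/r_{ij}-1/a$. If a pair has no singular term, its surface integral drops out in the limit.

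Let $X$ be a homogeneous, isotropic phase with densities $n_\uparrow$ and $n_\downarrow$. Its pair densities are

$$\rho_{\uparrow\downarrow}(r)=\langle\psi_\uparrow^\dagger(\mathbf r)\psi_\downarrow^\dagger(0)\psi_\downarrow(0)\psi_\uparrow(\mathbf r)\rangle ,$$

and likewise $\rho_{\uparrow\uparrow}$ and $\rho_{\downarrow\downarrow}$. The other phase is an ideal gas of $\uparrow$ atoms with density $n_0$, at the same temperature. As is usual, we take the thermodynamic limit of the bulk phases for granted.

We work in a large periodic box of length $L$ and cross-section $\mathcal A$. Consider states in which each phase fills half of the box, with interfaces at $|z|=L/4$. The surface tension is the least excess grand potential per unit interface area. At coexistence the two pressures are equal, so the excess does not depend on where the dividing planes are drawn.

**Theorem.** *For any $\ell>0$ and $0<\gamma\le1.3/\ell$,*

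$$\sigma\le\frac{\pi^2}{8}\left[\gamma K+\left(\frac\pi2-1\right)\frac V\gamma\right],\tag{3}$$

*where*

$$K=\frac{2n_\downarrow}{\pi^2}+\frac{n_\uparrow+n_0}{6}+\int_{r<\ell}\!d^3r\,(\rho_{\uparrow\downarrow}+n_\downarrow n_0)\left[\left(\frac32-\frac\pi3\right)\frac{r^2}{\ell^2}-\frac16\right],\tag{4}$$

$$V=\frac2{\ell^2}\int_{r<\ell}\!d^3r\,(\rho_{\uparrow\downarrow}+n_\downarrow n_0)+\frac92\int_{r<2\ell}\!d^3r\,(\rho_{\uparrow\uparrow}+\lambda\rho_{\downarrow\downarrow})\left(\frac1{r^2}-\frac1{4\ell^2}\right),\tag{5}$$

*and $\lambda=1+4\pi n_0\ell^3/3$. The right side of Eq. (3) increases with $n_0$ and with each pair density. The trial state giving this bound has minority density $n_\downarrow/(1+e^{2\gamma z})$, with $z$ measured from the interface toward the polarized gas.*

The last statement shows that the bound applies even when minority atoms are excluded from the bulk of the normal region, as they are in the fitted models.

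As a check, consider a noninteracting gas. Its pair densities are bounded, so $V\to0$ as $\ell\to0$, and the optimized bound vanishes.

### C. Trial state

Give every atom an auxiliary label, $A$ or $B$, which says to which copy of the system it belongs. Atoms in different copies do not interact. The sum of the energies of the two copies is again given by Eq. (2), with $|\Psi|^2$ and $|\nabla\Psi|^2$ summed over labels. A two-copy wavefunction is admissible provided that $1/r$ singularities occur only between atoms with equal labels.

We start from the product state $\Psi$, with $X$ in copy $A$ and the ideal gas in copy $B$. Both are translation invariant and have fixed atom numbers. For mixed states, the calculation below is applied to each pure component and then averaged.

Let $J=|B\rangle\langle A|-|A\rangle\langle B|$ generate rotations of a label. Near one interface define

$$\tan\theta(z)=e^{\gamma z},\qquad p(z)=\sin^2\theta(z),\qquad q(z)=\frac1{1+e^{-\gamma z}}.\tag{6}$$

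In the periodic box the argument of these functions is $L/4-|z|$. This produces two interfaces, with corrections exponentially small in $L$.

**Step 1.** Rotate the label of each $\downarrow$ atom, at position $\mathbf y_j$ with height $z_j$:

$$R=\prod_j e^{\theta(z_j)J_j}.$$

Write $s_j=0$ if the atom is now in $A$, and $s_j=1$ if it is in $B$. All $\downarrow$ atoms started in $A$. At fixed positions the $s_j$ are therefore independent, and $s_j=1$ has probability $p(z_j)$.

**Step 2.** For a point $\mathbf x$ at height $z$, let $r_1\le r_2$ be the distances to the two nearest $\downarrow$ atoms. Let $s$ be the label of the nearest one, and put $S=r_1+r_2$. Define

$$t=\min\left\{1,\ \max\left(\frac{r_1}{\ell},\frac{2r_1}{S}\right)\right\},\qquad Q(\mathbf x)=t\,q(z)+(1-t)\,s.\tag{7}$$

The identity of the nearest atom changes only where $r_1=r_2$. There $t=1$, so $Q$ is continuous. Now rotate the label of each $\uparrow$ atom by

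$$R'=\prod_i e^{(\pi/2)Q(\mathbf x_i)J_i}.$$

The trial state is $U\Psi$, with $U=R'R$. It has three properties.

1. *It is a normalized fermionic state.* At each configuration $U$ is a unitary matrix on the labels, and it treats identical atoms symmetrically.

2. *It is admissible.* The singular part of $\Psi$ at $\mathbf x_i=\mathbf y_j$ has both atoms in $A$. Near this point $Q(\mathbf x_i)=s_j+O(r_{ij})$, so the $\uparrow$ atom is carried into the same copy as the $\downarrow$ atom. The amplitude for unequal labels is $O(r_{ij})\times1/r_{ij}$, which is bounded and has a square-integrable gradient.

3. *It has the exact bulk phases on both sides.* Far to one side of an interface, $U$ tends exponentially to the identity. Far to the other side, it tends to a complete exchange of the copies, up to an irrelevant sign.

Tracing out either copy leaves a state of the physical system. In each of these two states, half of the box is in phase $X$ and half is polarized.

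### D. Energy of the trial state

We have $|U\Psi|^2=|\Psi|^2$ at every configuration. The surface terms in Eq. (2) are therefore unchanged, for every $\epsilon$ and every $a$. Only the gradient term changes, and

$$\nabla(U\Psi)=U\left[\nabla\Psi+R^\dagger(\nabla R)\Psi+\frac\pi2R^\dagger\sum_i\nabla Q(\mathbf x_i)\,J_iR\Psi\right].\tag{8}$$

The three terms are orthogonal at each configuration. The first leaves the atom numbers in each copy unchanged. The second moves one $\downarrow$ atom, and the third changes the number of $\uparrow$ atoms in $B$ by one. The second term contributes $\langle\sum_j\theta'(z_j)^2\rangle$ to the energy.

In the third term, a derivative with respect to $\mathbf x_i$ involves only atom $i$, and $J_i^\dagger J_i=1$. A derivative with respect to a component of $\mathbf y_j$ can involve several $\uparrow$ atoms. At fixed $\downarrow$ positions and labels, it produces the one-body operator

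$$O=\sum_ih(\mathbf x_i)J_i=\int d^3x\,h\,(\psi_{B\uparrow}^\dagger\psi_{A\uparrow}-\psi_{A\uparrow}^\dagger\psi_{B\uparrow}),$$

where $h$ is the corresponding derivative of $Q$. This operator acts on a product state. Let $g_A$ and $g_B$ be the conditional one-body density matrices of the $\uparrow$ atoms, which lie between 0 and 1. The anticommutation relations give

$$\langle O^\dagger O\rangle={\rm Tr}[hg_Ah(1-g_B)]+{\rm Tr}[hg_Bh(1-g_A)]\le\Big\langle\sum_ih(\mathbf x_i)^2\Big\rangle .$$

The increase in energy thus obeys

$$\Delta E\le\Big\langle\sum_j\theta'(z_j)^2\Big\rangle+\frac{\pi^2}4\Big\langle\sum_i\overline{|\nabla Q(\mathbf x_i)|^2}\Big\rangle .\tag{9}$$

The bar averages over the labels $s_j$. The brackets average over positions in the two *unperturbed* bulk states.

The unitary $U$ conserves the total entropy and the total atom numbers. By subadditivity, the entropies of the two reduced states add up to at least the initial entropy. Their grand potentials therefore add up to at most the sum of the two bulk values plus $\Delta E$. The two states contain four interfaces in all, so at least one of them gives

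$$\sigma\le\frac{\Delta E}{4\mathcal A}.\tag{10}$$

### E. Reduction to pair distributions

The bulk states are translation invariant. We may therefore evaluate Eq. (9) by holding a configuration fixed and integrating over the position of the interface. Each $\downarrow$ atom then contributes $\int\theta'^2dz=\gamma/2$.

For an $\uparrow$ atom, Eq. (7) gives $\nabla Q=tq'\,\mathbf e+(q-s)\nabla t$. Here $\mathbf e$ is the unit vector along that atom's $z$ coordinate. Let $\delta$ be its height above the nearest $\downarrow$ atom. Squaring, averaging over $s$, and integrating over the interface position yields

$$w=t^2I_0+t\,(\partial_zt)\,D'(\delta)+|\nabla t|^2D(\delta),\tag{11}$$

where $I_0=\int q'^2dz$ and

$$D(\delta)=\int dz\,\Big\{p(z)[1-q(z+\delta)]^2+[1-p(z)]\,q(z+\delta)^2\Big\}.$$

Appendix A shows that

$$D(\delta)\le D_0+I_1\delta^2,\qquad|D'(\delta)|\le2I_1|\delta|,\tag{12}$$

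with

$$I_0=\frac\gamma6,\qquad I_1=\left(1-\frac\pi4\right)\gamma,\qquad D_0=\frac{\pi/2-1}{\gamma}.\tag{13}$$

In appendix B we use these to prove that, in every configuration,

$$w\le I_0+f(\mathbf r_1)+\varphi(S).\tag{14}$$

Here $\mathbf r_1$ is the displacement from the nearest $\downarrow$ atom, and

$$f(\mathbf r)=\frac{2D_0+I_0r^2+4I_1r_z^2}{\ell^2}-I_0\quad(r<\ell),\qquad\varphi(S)=9D_0\left(\frac1{S^2}-\frac1{4\ell^2}\right)\quad(S<2\ell).\tag{15}$$

Both functions vanish outside the stated ranges. They are nonnegative for $\gamma\ell\le1.3$, and $\varphi$ is nonincreasing.

Since $f\ge0$, we may replace the nearest $\downarrow$ atom by a sum over all $\downarrow$ atoms. The total contribution of $f$ per unit volume is then at most $\int d^3r\,(\rho_{\uparrow\downarrow}+n_\downarrow n_0)f$.

The term $\varphi(S)$ involves three atoms, but it can also be bounded by pairs. For the $\uparrow$ atoms of phase $X$, we claim that

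$$\sum_i\varphi(S_i)\le\sum_{j<k}\varphi(|\mathbf y_j-\mathbf y_k|)+\sum_{i<i'}\varphi(|\mathbf x_i-\mathbf x_{i'}|).\tag{16}$$

To prove this, group the $\uparrow$ atoms according to the unordered pair $\{j,k\}$ of their two nearest $\downarrow$ atoms. In each group let $i_*$ be the atom with the smallest $S$.

- For $i_*$, the triangle inequality gives $|\mathbf y_j-\mathbf y_k|\le S_{i_*}$.
- For any other member $i$, the triangle inequalities through $\mathbf y_j$ and $\mathbf y_k$ give $2|\mathbf x_i-\mathbf x_{i_*}|\le S_i+S_{i_*}\le2S_i$.

No pair is used twice and $\varphi$ is nonincreasing, so Eq. (16) follows.

The atoms of the ideal gas are independent of the $\downarrow$ atoms and have uniform density $n_0$. For a given pair $\{j,k\}$, the region $S<2\ell$ lies inside a ball of radius $\ell$ about the midpoint of the pair. These atoms therefore contribute at most

$$\frac{4\pi}{3}n_0\ell^3\sum_{j<k}\varphi(|\mathbf y_j-\mathbf y_k|).$$

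Collecting terms, and recalling that $U$ acts at two planes, we find

$$\frac{\Delta E}{2\mathcal A}\le\frac{n_\downarrow\gamma}2+\frac{\pi^2}4\left[(n_\uparrow+n_0)I_0+\int d^3r\,(\rho_{\uparrow\downarrow}+n_\downarrow n_0)f+\frac12\int d^3r\,(\rho_{\uparrow\uparrow}+\lambda\rho_{\downarrow\downarrow})\varphi\right].\tag{17}$$

Isotropy lets us replace $r_z^2$ by $r^2/3$. Inserting Eqs. (13) and (15) and using Eq. (10) gives Eq. (3). Every weight in Eq. (17) is nonnegative, which proves the monotonicity. The minority density in copy $A$ is $n_\downarrow(1-p)$, and copy $B$ has the mirror-image profile. This completes the proof. ∎

## III. Consequences for the unitary gas

### A. Bulk input

Let $X$ be the unitary superfluid at zero temperature, with $n_\uparrow=n_\downarrow=k_F^3/6\pi^2$. Its pressure is $\frac25\xi n_sk_F^2$, where $\xi$ is the Bertsch parameter. Equating this to the pressure of the polarized gas gives

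$$\nu\equiv n_0/n_\uparrow=(2\xi)^{3/5}.$$

Gandolfi, Schmidt and Carlson [17] find $\xi=0.383(1)$ and $C=0.1147(3)\,k_F^4$. We use $\nu=0.853$ and $C=0.115\,k_F^4$.

Because Eq. (3) is monotone, upper envelopes for the pair densities are enough. For opposite spins we take

$$\rho_{\uparrow\downarrow}(r)\le\frac{C}{16\pi^2r^2}+n_\uparrow n_\downarrow\qquad(k_Fr\le0.9).\tag{18}$$

The first term is the exact short-distance behavior [15], and the second is the entire uncorrelated background. This envelope allows $0.61$ opposite-spin atoms within $1/k_F$ of a given atom. The Monte Carlo value is $0.5$ [18].

For equal spins, Monte Carlo calculations find that $g=\rho_{\uparrow\uparrow}/n_\uparrow^2$ at unitarity nearly coincides with the ideal-gas function [18–20]. The latter obeys $g\le(k_Fr)^2/5$. We use this envelope, together with two weaker ones to test the sensitivity.

### B. Results ($T=0$)

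Put $x=k_F\ell$, $\alpha=3\pi C/(2k_F^4)=0.5419$ and $\beta=2(1+\nu)/(3\pi)=0.3932$. Equations (3)–(5) become

$$\eta\le\frac{\pi^2(3\pi^2)^{1/3}}{16}\left[\frac{\gamma}{k_F}\tilde K+\left(\frac\pi2-1\right)\frac{k_F}{\gamma}\tilde V\right],\tag{19}$$

$$\tilde K=\frac2{\pi^2}+\frac{1+\nu}6-0.01573\,\alpha x+0.03500\,\beta x^3,$$

$$\tilde V=\frac{2\alpha}x+\frac{2\beta x}3+\frac6\pi\left(1+\frac{\nu x^3}{9\pi}\right)M.$$

The prefactor in Eq. (19) is $1.9083$. The equal-spin correlations enter only through

$$M=\int_0^{2x}d(k_Fr)\;g(r)\left[1-\frac{(k_Fr)^2}{4x^2}\right].$$

Direct substitution gives the following values.

| Envelope for $g$ | $M$ | $x$ | $\gamma/k_F$ | $\tilde K$ | $\tilde V$ | Bound on $\eta$ |
|---|---|---|---|---|---|---|
| $(k_Fr)^2/5$ | $16x^3/75$ | 0.90 | 1.4 | 0.5138 | 1.744 | **2.73** |
| $(k_Fr)^2/2$ | $8x^3/15$ | 0.75 | 1.5 | 0.5109 | 2.077 | 2.98 |
| $1$ | $4x/3$ | 0.60 | 2.0 | 0.5093 | 3.502 | 3.86 |

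Each row satisfies $\gamma\ell\le1.3$. The first uses the envelope indicated by the Monte Carlo data. The second shows that $\eta<3$ persists if close equal-spin pairs are 2.5 times more common than that envelope allows. The third ignores the Pauli hole altogether and assumes only that equal spins do not bunch.

Using $\xi=0.42$, as in Ref. [4], changes the first entry to $2.76$. In the trial state of the first row, the minority density falls from 90% to 10% of its bulk value over a distance $1.6/k_F$.

### C. Comparison with the experiments

The fit of Haque and Stoof, $\eta=4.8\pm1.2$, lies entirely above the bounds in the first two rows. Its central value is excluded by all three. The value $\eta\approx3$ of Ref. [4], whose plotted profiles use $\eta=2.83$, also exceeds the first bound, though only narrowly.

For any fitted tension above the bound, there is a many-body state with the same bulk phases, an equally sharp boundary and a lower energy. Such a value cannot be the energy of a relaxed interface, however accurately that energy is calculated. This agrees with the nonequilibrium interpretation of Refs. [7,8].

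Reference [4] notes that a different treatment of the image background lowers one of its fits to $\eta=1$. Our bound does not exclude that value. Like the microscopic calculation of Ref. [4], it also concerns a flat boundary and omits curvature corrections.

## IV. Summary and Conclusions

We have bounded the surface tension between a homogeneous phase of the zero-range Fermi gas and a fully polarized Fermi sea. The bound, Eq. (3), holds at every scattering length and temperature. It replaces an uncontrolled calculation in an inhomogeneous system by three integrals over bulk pair distributions. With Monte Carlo input at unitarity it gives $\eta\le2.73$. The conclusion that the fitted Rice tensions are too large therefore no longer depends on mean-field theory.

The result has three limitations. First, the bound is sixteen times the mean-field estimate. Our trial state does not let the total density relax inside the wall, and we expect the true tension to be much smaller. Second, the numerical values depend on the envelopes of section III A, which we have not derived from the Hamiltonian. Third, the construction needs one phase to be free of minority atoms. A comparable bound for the partially polarized normal phase seen at MIT [10] remains open.

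## Appendix A: Integrals over the profiles

From Eq. (6),

$$\theta'=\gamma\sin\theta\cos\theta,\qquad q'=\gamma q(1-q),\qquad p=\frac{q^2}{q^2+(1-q)^2}.$$

Changing the integration variable to $\theta$ or $q$ gives

$$\int\theta'^2dz=\frac\gamma2,\qquad I_0=\gamma\int_0^1q(1-q)\,dq=\frac\gamma6,$$

$$D_0\equiv D(0)=\frac1\gamma\int_0^1\frac{2q(1-q)}{q^2+(1-q)^2}\,dq=\frac{\pi/2-1}\gamma,$$

$$I_1\equiv\int p'q'\,dz=\gamma\int_0^1\frac{2q^2(1-q)^2}{[q^2+(1-q)^2]^2}\,dq=\left(1-\frac\pi4\right)\gamma .$$

Differentiating the definition of $D$ gives

$$D'(\delta)=2\int q'(z+\delta)\,[q(z+\delta)-p(z)]\,dz .$$

This is the cross term in Eq. (11). A second derivative and an integration by parts give

$$D''(\delta)=2\int p'(z)\,q'(z+\delta)\,dz .$$

Both $p'$ and $q'$ are positive, even, and decreasing in $|z|$. Their overlap is therefore largest at $\delta=0$, so $0\le D''\le2I_1$.

The symmetries $p(-z)=1-p(z)$ and $q(-z)=1-q(z)$ make $D$ even. Hence $D'(0)=0$, and Eq. (12) follows.

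## Appendix B: Cost of a single majority atom

We prove Eq. (14) by considering three regions. Let $\Delta=D_0/\ell^2$. The condition $\gamma\ell\le1.3$ implies $\Delta\ge\gamma/3$.

**(i) $r_1\ge\ell$.** Here $t=1$ and $w=I_0$.

**(ii) $r_1<\ell$ and $S\ge2\ell$.** Here $t=r_1/\ell$, so $|t\,\partial_zt|=|\delta|/\ell^2$. Counting the gradients with respect to both atoms, $|\nabla t|^2=2/\ell^2$. Equations (11) and (12) give $w\le I_0+f(\mathbf r_1)$.

**(iii) $S<2\ell$.** Define

$$\tau=\frac{r_1}S\le\frac12,\qquad u=\frac{|\delta|}{r_1}\le1,\qquad Y=\frac{S^2}{4\ell^2}<1 .$$

Now $t=2\tau$. Its gradient with respect to the $\uparrow$ atom has length at most $2/S$. Its gradients with respect to the two $\downarrow$ atoms have lengths $2(1-\tau)/S$ and $2\tau/S$. Thus $|\nabla t|^2\le4b/S^2$, where $b=2-2\tau(1-\tau)$.

Equations (11) and (12) give

$$w\le\frac{b\Delta}Y+4\tau^2\left[I_0+I_1(2u+bu^2)\right].$$

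In the same variables,

$$I_0+f=2\Delta+4\tau^2Y(I_0+4I_1u^2),\qquad\varphi=\frac94\Delta\left(\frac1Y-1\right).$$

Subtracting, we obtain

$$w-I_0-f-\varphi\le4\tau^2G(\tau)-\frac\Delta4\left(\frac1Y-1\right),\tag{B1}$$

where

$$G(\tau)=I_0(1-Y)+I_1(2u+bu^2-4Yu^2)-\frac{\Delta(1-\tau)}{2\tau Y}.$$

For $\tau\le\frac12$ we have $b\le\frac32+(\frac12-\tau)$ and $(1-\tau)/\tau\ge1+4(\frac12-\tau)$. Since $I_1\le2\Delta$, it follows that $G(\tau)\le G(\frac12)$.

Because $4\tau^2\le1$, the right side of Eq. (B1) is nonpositive whenever $G(\frac12)\le\frac\Delta4(1/Y-1)$. Multiplied by $Y$, this condition reads

$$Y\left[I_0+I_1\left(2u+\tfrac32u^2\right)\right]-Y^2(I_0+4I_1u^2)\le\frac\Delta4(3-Y).$$

It suffices to check this for $\Delta=\gamma/3$. Write $\kappa=I_1/\gamma=1-\pi/4$. Moving the term linear in $Y$ to the left and maximizing over $Y$, we are left with the sufficient condition

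$$\left[\tfrac14+\kappa\left(2u+\tfrac32u^2\right)\right]^2-4\kappa u^2\le\tfrac16 .$$

Using $(2u+\frac32u^2)^2\le\frac{49}4u^2$, the left side is at most

$$\frac1{16}+\kappa u-\frac\kappa4(13-49\kappa)u^2\le\frac1{16}+\frac{\kappa}{13-49\kappa}<0.15<\frac16 .$$

This proves Eq. (14).
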